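\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Finite braid group orbits via Vieta jumping}
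\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam, Landesman and Litt proved that a Zariski-dense $\SL_2$-local system of
geometric origin on a generically punctured projective line, with a local
monodromy of infinite order, comes from a finite complex reflection group by
middle convolution. We give a short proof in which calculations with
$2\times 2$ matrices replace non-abelian Hodge theory, isomonodromic
deformation, and the Corlette--Simpson theorem. The proof applies to every
irreducible $\SL_2$-representation with finite braid group orbit whose local
monodromies are quasi-unipotent and not all of finite order.
\end{abstract}

\maketitle

\section{Introduction}

Let $A_1,\dots,A_n\in\SL_2(\CC)$ satisfy $A_1\cdots A_n=1$. This relation is
preserved by the \emph{Hurwitz moves}, which replace two neighboring entries
according to one of the mutually inverse rules
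\begin{equation}\label{eq:moves}
(A,B)\mapsto(ABA^{-1},A),\qquad (A,B)\mapsto(B,B^{-1}AB).
\end{equation}
The tuple is \emph{MCG-finite} if, up to simultaneous conjugation, only
finitely many tuples can be reached from it by such moves. The name comes
from topology. A tuple is a representation of the fundamental group of the
$n$-punctured sphere $\Sigma_{0,n}$, and the moves generate the action of the
mapping class group on conjugacy classes of representations.

Lam, Landesman and Litt \cite{LLL} used Hodge theory to classify the
Zariski-dense MCG-finite tuples with an entry of infinite order. Here we
prove their main theorem by calculating directly with the matrices.

\subsection{Main results}
Let $D\subset\PP^1$ be a set of $n$ points, one of which is $\infty$, and put
$X=\PP^1\setminus D$. We call $D$ \emph{generic} if $(\PP^1,D)$ lies over the
generic point of the moduli space $\mathscr M_{0,n,\QQ}$. A local system on
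$X$ is \emph{of geometric origin} if, over some dense open $X'\subset X$, it
is a subquotient of $R^if_*\CC$ for a smooth proper map $f\colon Y\to X'$. We
write $MC_\chi$ for Katz's middle convolution, recalled in \S\ref{sec:mc}.

\begin{definition}
A \emph{finite complex reflection group} is a finite subgroup of $\GL_r(\CC)$
generated by \emph{pseudoreflections}, that is, by elements whose fixed space
is a hyperplane.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1.2]{LLL}}]\label{thm:main}
Assume that $D$ is generic. Let $\VV$ be a rank two local system on $X$ which
is of geometric origin and whose monodromy group is a Zariski-dense subgroup
of $\SL_2(\CC)$. Assume that its local monodromy is non-scalar at $\infty$
and has infinite order at some point of $D$. Then
\[
\VV\cong MC_\chi(\UU)\otimes\MM ,
\]
where the monodromy group of $\UU$ is a finite complex reflection group, and
$\chi$ and $\MM$ are rank one local systems of finite order on $\mathbb G_m$
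and on $X$.
\end{theorem}

We use only two standard consequences of geometric origin and genericity:
$\VV$ is MCG-finite, and its local monodromies are quasi-unipotent.
Theorem~\ref{thm:technical} derives the conclusion from these properties, and
its proof quotes only the matrix description and basic properties of middle
convolution. As a result, the classification of finite orbits no longer
depends on the theorem of Corlette and Simpson \cite{CS}.

To state it, say that a representation of $\pi_1(\Sigma_{0,n})$ is \emph{of
pullback type} if it extends to a family of punctured lines whose base
dominates $\mathscr M_{0,n}$, and the extension projectively factors through
a map to an orbifold curve. These were classified by Diarra \cite{Diarra}.

\begin{corollary}[{\cite[Corollary 1.1.7]{LLL}}]\label{cor:main}
Let $\rho\colon\pi_1(\Sigma_{0,n})\to\SL_2(\CC)$ be Zariski-dense and
MCG-finite, with a local monodromy of infinite order.
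\begin{enumerate}
\item If some local monodromy is not quasi-unipotent, then $\rho$ is of
pullback type.
\item Otherwise $\rho\cong MC_\chi(\gamma)\otimes\nu$, where $\chi$ and $\nu$
are characters of finite order and $\gamma$ is an irreducible representation
onto a finite complex reflection group.
\end{enumerate}
\end{corollary}

As in \cite{LLL}, part (1) is an application of a theorem of Loray, Pereira
and Touzet \cite{LPT}.

\begin{remark}
Our argument makes direct use of the puncture of infinite order. We do not
treat the extension of Theorem~\ref{thm:main} in \cite[Theorem 4.3.2]{LLL} to
certain local systems all of whose local monodromies have finite order. Nor
do we revisit the study of individual reflection groups in \cite[\S5]{LLL}.
\end{remark}

\subsection{Previous work}

\subsubsection{The Hodge-theoretic proof}
The closest earlier work is \cite{LLL}, which contains the only other proof
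of Theorem~\ref{thm:main} that we know. We keep its construction of $\UU$,
which adapts Katz's algorithm \cite{Katz}, and its plan of showing that $\UU$
is integral with unitary Galois conjugates. The difficulty is unitarity. In
\cite{LLL} this is deduced from Simpson's theory of parabolic Higgs bundles,
the deformation theory of destabilizing subbundles under isomonodromy, and
the Hodge theory of middle convolution. Propositions~\ref{prop:positive}
and~\ref{prop:unitary} replace all three. Building on \cite{LLL}, Vayalinkal
\cite{Vay} enumerated the resulting orbits, and Bronstein and Maret \cite{BM}
settled the case of local monodromies of finite order.

\subsubsection{Dynamics of character varieties}
The use of Dehn twists in Lemma~\ref{lem:twist} is standard; see
\cite{DM,CL,LT,BGMW}. Vieta jumping goes back to Markoff \cite{Markoff}. The
cubic equation behind Lemma~\ref{lem:vieta} is the generalized Markoff
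equation of Gyoda and Matsushita \cite{GM}. For certain parameters, Gyoda,
Maruyama and Sato \cite{GMS} realized its integer solutions by triples of
matrices.

Our positive tuples are modeled on the supra-maximal representations of
Deroin and Tholozan \cite{DT}. Proposition~\ref{prop:positive} is a parabolic
analogue of Maret's theorem \cite{Maret} on totally elliptic representations,
whose proof relies on \cite{CL} and \cite{LT}.
Proposition~\ref{prop:unitary} is an elementary counterpart of
\cite[Remark 4.3.4]{LLL}. We use none of these results.

\subsubsection{Middle convolution and reflection groups}
Dubrovin and Mazzocco \cite{DM} obtained finite real reflection groups from
finite braid group orbits by proving that a Gram matrix is positive definite.
Michel \cite{Michel} treated Euclidean reflections in any dimension, and
Boalch \cite{Boalch} brought in complex reflections. The invariant Hermitian
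form in \S\ref{sec:unitarity} is, up to normalization, the one found by
Dettweiler and Reiter \cite[Lemma 2.5]{DR}; see also Negami's work
\cite{Negami} on signatures of such forms.

\subsection{Sketch of proof}
Dehn twists show that the $A_i$ are integral and defined over a totally real
field. It then suffices to prove that $\UU$ is unitary when the $A_i$ are
real.

This rests on two identities. The first, \eqref{eq:vieta}, concerns three
matrices with unipotent product. It shows that if their lower left entries
have the wrong signs, then Hurwitz moves can increase them indefinitely. In a
finite orbit this is impossible. It follows that, for suitable signs, the
matrices $\pm A_i$ applied in succession carry a vector of $\RR^2$
monotonically through exactly half a turn. The second identity,
\eqref{eq:squares}, uses the directions $t_1<\dots<t_{n-1}$ met along the way
to write the invariant form on $\UU$ as a sum of squares with coefficients
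$t_{i+1}-t_i$. It is the classical calculation showing that $|s-t|$ is a
conditionally negative kernel.

\subsection{Notation}\label{sec:notation}
Let $e=(1,0)$ be the first basis vector of $\CC^2$, let
$T^s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$, and let
$T=T^1$. We write $\ell(g)$ for the lower left entry of $g\in\SL_2(\CC)$.
Then $\ell(g)=\det(e,ge)=\tr(gT)-\tr(g)$, and
\begin{equation}\label{eq:rules}
\ell(g^{-1})=-\ell(g),\qquad \ell(gT^sg')=\ell(gg')+s\,\ell(g)\ell(g').
\end{equation}
A matrix is \emph{quasi-unipotent} if its eigenvalues are roots of unity.

From now on we allow tuples in $\SL_2(\CC)$ with product $\pm1$. Such a tuple
is \emph{admissible} if it is irreducible and MCG-finite, all its entries are
quasi-unipotent, and some entry has infinite order. That entry is then
conjugate to $\pm T$. Admissibility is preserved by Hurwitz moves,
conjugation, changing the signs of entries, deleting scalar entries, and
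automorphisms of the field $\CC$.

By composing moves, we may apply \eqref{eq:moves} to two adjacent
\emph{blocks} of entries with products $A$ and $B$. In particular, cyclic
rotation of a tuple is a composite of moves.

\section{Dehn twists, Vieta jumping, and positivity}

\subsection{Dehn twists}
For $I=\{i_1<\dots<i_k\}$ put $A_I=A_{i_1}\cdots A_{i_k}$, with
$A_\emptyset=1$.

\begin{lemma}\label{lem:twist}
If $(A_1,\dots,A_n)$ is admissible, then every $A_I$ is quasi-unipotent.
\end{lemma}

\begin{proof}
After moving the other entries to the right, we may assume that $A_I$ is
$E=A_1\cdots A_k$. A block move takes $(A_1,\dots,A_k)$ to
$(A_2,\dots,A_k,E^{-1}A_1E)$. Doing this $k$ times conjugates the first $k$
entries by $E^{-1}$ and fixes the others. Some power of this operation fixes
the conjugacy class of the tuple. So there are $N\geq1$ and $g\in\SL_2(\CC)$
such that $gE^{-N}$ commutes with $A_1,\dots,A_k$ and $g$ commutes with
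$A_{k+1},\dots,A_n$.

If $g$ and $gE^{-N}$ are both scalar, then $E$ has finite order. Otherwise
the entries of one of the two blocks commute, because a non-scalar
$2\times2$ matrix has commutative centralizer. Then $E$ or $\pm E^{-1}$ is a
product of commuting quasi-unipotent matrices.
\end{proof}

\begin{lemma}\label{lem:real}
An admissible tuple is conjugate to one that lies in $\SL_2(K)$, for a totally
real number field $K$, and preserves an $\mathscr O_K$-lattice in $K^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:twist}, the numbers $\tr(A_I)$ are algebraic integers and
generate a totally real field $K$. The identities
\[
A^2=\tr(A)A-1,\qquad AB+BA=\tr(A)B+\tr(B)A+\tr(AB)-\tr(A)\tr(B)
\]
show that the $\mathscr O_K$-span $\mathscr A$ of the $A_I$ is a ring
containing the $A_i^{\pm1}$. Its elements have traces in $\mathscr O_K$.

Conjugate so that one entry is $\pm T$. By irreducibility some entry $g$ has
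$\ell(g)\neq0$, and after conjugating by a suitable $T^s$ we have $g_{11}=0$.
The entries $g_{21}=\tr(gT)-\tr(g)$, $g_{22}=\tr(g)$ and $g_{12}=-1/g_{21}$
lie in $K$, and $1,T,g,Tg\in\mathscr A$ form a basis of $M_2(K)$. As the
trace pairing is nondegenerate, $\mathscr A\subset M_2(K)$. The required
lattice is $\mathscr Ae$.
\end{proof}

\subsection{Vieta jumping}

\begin{lemma}\label{lem:vieta}
Let $A,B,C\in\SL_2(\RR)$ satisfy $ABC=T$. Suppose that $\ell$ takes finitely
many values on the entries of the triples obtained from $(A,B,C)$ by Hurwitz
moves. Then $\ell(A)\ell(B)\ell(C)\leq0$.
\end{lemma}

\begin{proof}
Put $a=\ell(A)$, $b=\ell(B)$, $c=\ell(C)$. We may assume that our triple
maximizes $abc$ in its orbit. A single move replaces any one of $a,b,c$ by
the corresponding number
\[
a'=\ell(B^{-1}AB),\qquad b'=\ell(ABA^{-1}),\qquad c'=\ell(BCB^{-1}),
\]
and keeps the other two. With $d(g)=g_{11}-g_{22}$ we have
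$\ell(gg')-\ell(g'g)=\ell(g)d(g')-\ell(g')d(g)$. Together with $ABC=T$ and
\eqref{eq:rules}, this gives
\begin{align*}
a'-a&=\ell(BC)-\ell(CT^{-1}B)=b\,d(C)-c\,d(B)+bc,\\
b'-b&=\ell(CT^{-1}A)-\ell(AC)=c\,d(A)-a\,d(C)-ac,\\
c'-c&=\ell(AB)-\ell(BT^{-1}A)=a\,d(B)-b\,d(A)+ab.
\end{align*}
Hence
\begin{equation}\label{eq:vieta}
a(a'-a)+b(b'-b)+c(c'-c)=abc .
\end{equation}
If $abc>0$, one of the three terms on the left is positive, so one of $a'/a$,
$b'/b$, $c'/c$ exceeds $1$. The corresponding move increases $abc$, a
contradiction.
\end{proof}

\begin{remark}
The numbers $a,b,c$ satisfy
$a^2+b^2+c^2+\tr(A)bc+\tr(B)ca+\tr(C)ab=abc$, and the three moves are the
Vieta jumps of this equation. This explains the name, but will not be used.
\end{remark}

\subsection{Positive tuples}

\begin{definition}
A matrix $g\in\SL_2(\RR)$ is \emph{positive} if the quadratic form
$v\mapsto\det(v,gv)$ on $\RR^2$ is non-negative and not identically zero. A
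real tuple is \emph{positive} if $A_1\cdots A_n=-1$ and $A_{j+1}\cdots A_k$
is positive for all $0\leq j<k\leq n$ with $(j,k)\neq(0,n)$.
\end{definition}

The form $\det(v,gv)$ has discriminant $\tr(g)^2-4$ and takes the value
$\ell(g)$ at $e$. So a real quasi-unipotent $g$ with $\ell(g)>0$ is positive.
The matrix $-T$ is also positive. If a tuple has product $-1$ and a block has
product $g$, then the cyclically complementary block has product $-g^{-1}$,
which defines the same quadratic form as $g$. Hence positivity of a tuple is
invariant under rotation, and need only be checked for $k\leq n-1$.

\begin{proposition}\label{prop:positive}
A real admissible tuple with no scalar entries can be made positive by Hurwitz
moves, sign changes, and conjugation in $\GL_2(\RR)$.
\end{proposition}

\begin{proof}
Put $m=n-1$ and $g_k=A_1\cdots A_k$. After rotating, conjugating and changing
signs, we have $A_n=T^{-1}$ and $g_m=T$. From now on we move only the first
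$m$ entries. Since $\ell(g)=\tr(gT)-\tr(g)$ and the tuple is MCG-finite,
$\ell$ takes finitely many values on the products of blocks of the resulting
tuples. Thus Lemma~\ref{lem:vieta} applies to every triple
$(g_j,\,g_j^{-1}g_k,\,g_k^{-1}T)$ with $0\leq j\leq k\leq m$, and to its
images under Hurwitz moves. By Lemma~\ref{lem:twist}, the product of a block
is of the form $\pm T^s$ whenever $\ell$ vanishes on it.

\step{Step 1: we may assume $\ell(A_k)\neq0$ for all $k\leq m$.}
By irreducibility this holds for some $k$. If it fails for another, there are
neighboring entries $P=\pm T^s$ and $Q$ with $s\neq0$ and $\ell(Q)\neq0$. A
move keeps $Q$ and replaces $P$ by $QPQ^{-1}$ or $Q^{-1}PQ$. By
\eqref{eq:rules},
\[
\ell(QT^sQ^{-1})=\ell(Q^{-1}T^sQ)=-s\,\ell(Q)^2 ,
\]
so this move lowers the number of entries on which $\ell$ vanishes.

\step{Step 2: $\ell(g_k)\neq0$ for $0<k<m$.}
Otherwise $g_k=\epsilon T^s$ with $\epsilon=\pm1$. Take $Q=A_{k+1}$. One move
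turns $(g_k,Q,g_{k+1}^{-1}T)$ into
\[
(Q,\ \epsilon Q^{-1}T^sQ,\ \epsilon Q^{-1}T^{1-s}),
\]
whose lower left entries have product $s\,\ell(Q)^4$. So $s\leq0$. Now take
$Q=A_k$. One move turns $(g_{k-1},Q,g_k^{-1}T)$ into
\[
(\epsilon T^sQ^{-1},\ \epsilon QT^{1-s}Q^{-1},\ Q),
\]
for which the product is $(1-s)\ell(Q)^4$. So $s\geq1$, a contradiction.

\step{Step 3: choice of signs.}
Change the signs of $A_1,\dots,A_m$, keeping $g_m=T$, so that $\ell(g_k)>0$
for $0<k<m$. Then $\ell(g_k^{-1}T)<0$, and Lemma~\ref{lem:vieta} gives
\[
\det(g_je,g_ke)=\ell(g_j^{-1}g_k)\geq0\qquad(0<j<k<m).
\]
So the vectors $g_1e,\dots,g_{m-1}e$ lie in the open upper half-plane and
have weakly increasing arguments. By Step 1, consecutive ones are not
parallel, so all these inequalities are strict.

Finally, replace $A_m$ by $-A_m$. The tuple now has product $-1$, the matrix
$g_m=-T$ is positive, and $\ell(g_j^{-1}g_m)=\ell(g_j)>0$ for $0<j<m$. By
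Lemma~\ref{lem:twist}, every $g_j^{-1}g_k=A_{j+1}\cdots A_k$ with
$0\leq j<k\leq m$ is therefore positive.
\end{proof}

\section{Middle convolution}\label{sec:mc}

\subsection{Definitions}
Let $\chi$ be the rank one local system on $\mathbb G_m$ with monodromy
$\lambda\neq1$ about $0$. For a local system $\WW$ on $X$, Katz's middle
convolution \cite{Katz} is
\[
MC_\chi(\WW)=R^1\pi_*j_*\bigl(\WW(x)\otimes\chi(x-y)\bigr).
\]
Here $j$ is the inclusion of $\{(x,y)\in X\times X: x\neq y\}$ in
$\PP^1\times X$, and $\pi$ is the projection to $X$. We also denote it by
$MC_\lambda(\WW)$.

We work with the matrix version \cite[\S2.1]{DR}. Let
$B_1,\dots,B_r\in\GL(V)$. Define $R_k\in\GL(V^r)$ to change only the $k$th
coordinate of $(v_1,\dots,v_r)$, by adding to it
\begin{equation}\label{eq:R}
\lambda\sum_{j<k}(B_j-1)v_j+(\lambda B_k-1)v_k+\sum_{j>k}(B_j-1)v_j .
\end{equation}
The $R_k$ preserve the subspaces
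\[
\mathscr K=\bigoplus_k\ker(B_k-1),\qquad
\mathscr L=\{(B_2\cdots B_rv,\dots,B_rv,v):\lambda B_1\cdots B_rv=v\}.
\]
Let $MC_\lambda(B_1,\dots,B_r)$ be $V^r/(\mathscr K+\mathscr L)$, with the
induced action of $R_1,\dots,R_r$. On this space $R_k-1$ has rank at most
that of $B_k-1$. An entry $B_k=1$ can be deleted without changing the space
or the group acting on it.

\subsection{Basic properties}
By \emph{standard generators} of $\pi_1(X)$ we mean simple positively
oriented loops $\gamma_1,\dots,\gamma_n$ about the punctures, meeting only at
the base point, with $\gamma_1\cdots\gamma_n=1$. Hurwitz moves take standard
generators to standard generators.

\begin{proposition}[{\cite[Theorems 1.1 and 2.4]{DR},
\cite[\S2.9]{Katz}}]\label{prop:mc}
Let $\gamma_1,\dots,\gamma_n$ be standard generators, with $\gamma_n$ a loop
about $\infty$, and let $\WW$ have monodromy $B_k$ along $\gamma_k$ for
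$k<n$.
\begin{enumerate}
\item The monodromy representation of $MC_\lambda(\WW)$ is
$MC_\lambda(B_1,\dots,B_{n-1})$, with $\gamma_k$ acting by $R_k$.
\item If $\WW$ is irreducible of rank at least two, then $MC_\lambda(\WW)$ is
irreducible and $MC_{\lambda^{-1}}(MC_\lambda(\WW))\cong\WW$.
\end{enumerate}
\end{proposition}

\section{Katz's algorithm for positive tuples}

\subsection{The algorithm}\label{sec:algorithm}
Given a tuple $(A_1,\dots,A_n)$, choose any eigenvalue $\xi_k$ of each $A_k$.
Define matrices $B_k$ and a scalar $\lambda$ by
\[
B_k=\xi_k^{-1}A_k,\qquad B_1\cdots B_n=\lambda^{-1}.
\]
Each $B_k$ is a pseudoreflection, unless $A_k$ is scalar, in which case
$B_k=1$. When we change the sign of $A_k$ we also change that of $\xi_k$, so
that $B_k$ and $\lambda$ are unaffected.

Suppose the tuple is the monodromy of a local system $\VV$ along standard
generators, with $\infty$ last. Let $\MM$ be the rank one local system with
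monodromy $\xi_k$ along $\gamma_k$ for $k<n$. Provided $\lambda\neq1$, the
output of the algorithm is
\[
\UU=MC_\lambda(\VV\otimes\MM^{-1}).
\]
This is the construction of \cite[\S4.1]{LLL}.

\subsection{Unitarity of monodromy}\label{sec:unitarity}

\begin{proposition}\label{prop:unitary}
If $(A_1,\dots,A_n)$ is irreducible and positive, then $\lambda\neq1$, and
$MC_\lambda(B_1,\dots,B_{n-1})$ has dimension $n-2$ and carries an invariant
positive definite Hermitian form.
\end{proposition}

\begin{proof}
Positive matrices are non-scalar and have eigenvalues of modulus one. So
$|\lambda|=1$, and the $B_k$ are pseudoreflections preserving the form
$h(v,v')=\det(v,\overline{v'})$ on $\CC^2$. Note that
$h(v',v)=-\overline{h(v,v')}$.

Choose $p\in\RR^2$ outside finitely many lines, and put
$p_k=A_{k+1}\cdots A_np$. By positivity, $\det(p_k,p_j)>0$ for
$0\leq j<k\leq n$ with $(j,k)\neq(0,n)$. After conjugating in $\SL_2(\RR)$ we
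may assume $p=e$. Then $p_n=e=-p_0$, and for $0<k<n$ the vector $p_k$ is a
positive multiple of $(t_k,1)$, where
\[
t_1<t_2<\dots<t_{n-1}.
\]
Let $q_k=B_{k+1}\cdots B_ne$. It is a multiple of $p_k$, so $h(q_k,q_k)=0$.
For $1\leq k\leq n$ put
\[
w_k=(B_k-1)q_k=q_{k-1}-q_k,\qquad s_k=h(q_k,w_k)=h(q_k,q_{k-1})\neq0 .
\]
Since $B_k$ preserves $h$, the line $L_k=\ker(B_k-1)$ satisfies
$h(L_k,w_k)=0$. Thus $\CC^2=\CC q_k\oplus L_k$, and the coefficient of $q_k$
in a vector $v$ is $h(v,w_k)/s_k$.

\step{Step 1: a sum of squares.}
For $x\in\CC^n$, set $x_0=x_{n+1}=0$ and $z_j(x)=(x_{j+1}-x_j)q_j$ for
$0\leq j\leq n$. Define
\[
u_k(x)=\sum_{j=0}^{k-1}z_j(x)=x_kq_{k-1}+\sum_{j=1}^{k-1}x_jw_j,\qquad
u(x)=\sum_{j=0}^nz_j(x)=\sum_{j=1}^nx_jw_j,
\]
and
\begin{equation}\label{eq:S}
S(x,y)=\sum_{k=1}^nh\bigl(u_k(x),y_kw_k\bigr)
=\sum_{0\leq j<k\leq n}h\bigl(z_j(x),z_k(y)\bigr).
\end{equation}
In each case the second expression comes from summation by parts. For
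\eqref{eq:S} we also use $h(u_k(x),q_{k-1})=h(u_{k-1}(x),q_{k-1})$, with
$u_0=0$.

Suppose that $u(x)=0$, and write $z_j(x)=\mu_j\cdot(t_j,1)$ for $0<j<n$. The
vectors $z_0(x)$ and $z_n(x)$ are multiples of $e$, hence so is
$\sum_{0<j<n}z_j(x)$. Therefore $\sum\mu_j=0$, and the terms of $S(x,x)$ with
$j=0$ or $k=n$ add up to zero. Expanding
$t_k-t_j=\sum_{j\leq i<k}(t_{i+1}-t_i)$ in the remaining terms, we get
\begin{equation}\label{eq:squares}
S(x,x)=-\sum_{0<j<k<n}\mu_j\overline{\mu_k}\,(t_k-t_j)
=\sum_{i=1}^{n-2}(t_{i+1}-t_i)\,|\mu_1+\dots+\mu_i|^2 .
\end{equation}
So $S(x,x)\geq0$ on $\ker u$, with equality only if $x_1=\dots=x_n$.

\step{Step 2: $\lambda\neq1$.}
For $v\in\CC^2$ put $v_k=B_{k+1}\cdots B_nv$, so that $v_n=v=\lambda v_0$.
Define $x=\phi(v)\in\CC^n$ by $x_kq_k\equiv v_k\bmod L_k$. For example,
$\phi(e)=(1,\dots,1)$. Applying $B_k-1$ and $B_k$ to the congruence gives
\[
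x_kw_k=v_{k-1}-v_k,\qquad x_kq_{k-1}\equiv v_{k-1}\bmod L_k .
\]
In particular a vector in $\ker\phi$ is fixed by every $B_k$, so $\phi$ is
injective by irreducibility. Moreover $u_k(x)\equiv v_0\bmod L_k$ and
$u(x)=v_0-v_n$. Hence
\begin{equation}\label{eq:phi}
u(\phi(v))=(1-\lambda)v_0,\qquad S(\phi(v),y)=h(v_0,u(y)).
\end{equation}
If $\lambda=1$, then $\phi(\CC^2)$ is a plane in $\ker u$ on which $S$
vanishes, contrary to Step 1.

\step{Step 3: the Hermitian form.}
Define
\[
\langle x,y\rangle=S(x,y)+\frac{h(u(x),u(y))}{\lambda-1}.
\]
By \eqref{eq:S}, $S(x,y)-\overline{S(y,x)}=h(u(x),u(y))$. Since
$(\lambda-1)^{-1}+(\bar\lambda-1)^{-1}=-1$, the form is Hermitian. By
\eqref{eq:phi}, we have $\CC^n=\ker u\oplus\phi(\CC^2)$, and $\phi(\CC^2)$
lies in the radical. As $(1,\dots,1)\notin\ker u$, Step 1 shows that the form
is positive definite on $\ker u$. So it is positive semidefinite on $\CC^n$,
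with radical exactly $\phi(\CC^2)$.

Identify $H=\{x\in\CC^n:x_n=0\}$ with $(\CC^2)^{n-1}/\mathscr K$ by
$x\mapsto(x_kq_k)_{k<n}$. Because $\lambda B_1\cdots B_{n-1}=B_n^{-1}$, the
image of $\mathscr L$ is the line $\phi(L_n)=H\cap\phi(\CC^2)$. The form
therefore descends to a positive definite form on the $(n-2)$-dimensional
space $H/\phi(L_n)=MC_\lambda(B_1,\dots,B_{n-1})$.

\step{Step 4: invariance.}
Let $\varepsilon_k$ be the $k$th basis vector of $\CC^n$. For $x\in H$, the
vector \eqref{eq:R} equals $u(x)+(\lambda-1)u_k(x)$. Taking its coefficient
of $q_k$, we find
\[
R_kx=x+\kappa\langle x,\varepsilon_k\rangle\varepsilon_k,\qquad
\kappa=(\lambda-1)/s_k .
\]
Such a map preserves the form if
$\langle\varepsilon_k,\varepsilon_k\rangle=-\kappa^{-1}-\bar\kappa^{-1}$.
Indeed, $h(q_{k-1},w_k)=\bar s_k$ and $h(w_k,w_k)=\bar s_k-s_k$, so
\[
\langle\varepsilon_k,\varepsilon_k\rangle
=\bar s_k+\frac{\bar s_k-s_k}{\lambda-1}
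=-\frac{s_k}{\lambda-1}-\frac{\bar s_k}{\bar\lambda-1}.\qedhere
\]
\end{proof}

\subsection{The main technical result}

\begin{theorem}\label{thm:technical}
Let $D\ni\infty$ be any finite set, and let $\VV$ be an irreducible
MCG-finite $\SL_2(\CC)$-local system on $X$. Suppose that its local
monodromies are quasi-unipotent, that one of them has infinite order, and
that the one at $\infty$ is non-scalar. Then, for every choice of eigenvalues
in \S\ref{sec:algorithm}:
\begin{enumerate}
\item $\MM$ has finite order, and $\lambda$ is a root of unity other than $1$;
\item the monodromy group of $\UU$ is an irreducible finite complex
reflection group of rank $n'-2$, where $n'$ is the number of punctures with
non-scalar monodromy;
\item $\VV\cong MC_{\lambda^{-1}}(\UU)\otimes\MM$.
\end{enumerate}
\end{theorem}

\begin{proof}
The monodromy tuple $(A_1,\dots,A_n)$ is admissible, and we conjugate it as in
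Lemma~\ref{lem:real}. The $\xi_k$ and $\lambda$ are roots of unity. So the
$B_k$ are defined over $F=K(\xi_1,\dots,\xi_n)$ and preserve an
$\mathscr O_F$-lattice $\Lambda\subset F^2$.

Let $\iota\colon F\to\CC$ be any embedding. As $K$ is totally real,
$(\iota A_1,\dots,\iota A_n)$ is a real admissible tuple. Delete its scalar
entries, make it positive by Proposition~\ref{prop:positive}, and rotate it
so that the entry belonging to $\infty$ is last again. Throughout, each chosen
eigenvalue stays with its puncture. For the local system with monodromy
$\iota B_1,\dots,\iota B_{n-1}$, these operations only fill in punctures with
trivial monodromy and change the standard generators and the basis.
Propositions~\ref{prop:unitary} and~\ref{prop:mc}(1) therefore show that
$\lambda\neq1$, and that $MC_{\iota\lambda}(\iota B_1,\dots,\iota B_{n-1})$
is unitary of dimension $n'-2$.

Now form $U=MC_\lambda(B_1,\dots,B_{n-1})$ over $F$, and let
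$G\subset\GL(U)$ be the group generated by the $R_k$. We have shown that
$U\otimes_\iota\CC$ is unitary for every $\iota$, so $G$ preserves a Euclidean
norm on $U\otimes_\QQ\RR$. By \eqref{eq:R} it also preserves the image of
$\Lambda^{n-1}$, which is a full lattice in this space. Hence $G$ is finite.
Each $R_k-1$ has rank at most one on $U$, so $G$ is generated by
pseudoreflections. Irreducibility and (3) follow from
Proposition~\ref{prop:mc}(2).
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the hypotheses of Theorem~\ref{thm:technical}. Zariski density
implies that $\VV$ is irreducible, and hence that $n\geq3$. Choose a smooth
proper $f\colon Y\to X'$ such that $\VV|_{X'}$ is a subquotient of
$R^if_*\CC$. By the monodromy theorem \cite{Katz70}, the local monodromies of
$R^if_*\CC$ are quasi-unipotent, so those of $\VV$ are too.

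MCG-finiteness follows by spreading out. The map $f$ and the points of
$\PP^1\setminus X'$ are defined over a finitely generated
$\overline\QQ$-subalgebra of $\CC$. After localizing this algebra and
extending scalars to $\CC$, we obtain a smooth connected variety $Z$ and a
family of punctured lines over $Z$, with $X'$ as a fiber, over which $f$
extends to a smooth proper map. The outer action of $\pi_1(Z)$ on
$\pi_1(X')$ therefore fixes the isomorphism class of $R^if_*\CC$, and
permutes its finitely many irreducible constituents. So $\VV$ has finite
orbit under $\pi_1(Z)$. Since $D$ is generic, the map
$Z\to\mathscr M_{0,n}$ is dominant. The image of $\pi_1(Z)$ thus has finite
index in $\pi_1(\mathscr M_{0,n})$, the pure mapping class group, and $\VV$
is MCG-finite.

Now apply Theorem~\ref{thm:technical}, and let $\chi$ have monodromy
$\lambda^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
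Part (2) is Theorem~\ref{thm:technical}, with a puncture of infinite order
placed at $\infty$.

For (1), an irreducible MCG-finite representation into $\SL_2(\CC)$ extends
to an $\SL_2(\CC)$-local system on a family of punctured lines whose base
dominates $\mathscr M_{0,n}$ \cite[Corollary 2.3.5]{LL}. By
\cite[Theorem A]{LPT}, a Zariski-dense $\SL_2(\CC)$-local system on a
quasiprojective manifold that is not quasi-unipotent at infinity projectively
factors through an orbifold curve. This applies to the extension of $\rho$.
\end{proof}

\end{document}
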